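# A SHORT PROOF OF THE $M_1$ CONTINUITY OF A QUEUEING INTEGRAL REPRESENTATION

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Pang and Whitt that, for Lipschitz $h$, the solution $y$ of $y(t)=x(t)+\int_0^t h(y(s))\,ds$ depends continuously on $x$ in the Skorohod $M_1$ topology. The proof uses only the definition of the metric, bounded convergence and Gronwall's inequality. The original proof rests on a long construction of parametric representations whose time components have bounded derivatives converging in $L_1$. We do not need those representations, but we show that they too can be obtained quickly, from one explicit time change.

**1. Introduction.** Heavy-traffic limits for many-server queues are often derived from the equation

$$
y(t)=x(t)+\int_0^t h(y(s))\,ds,\qquad 0\le t\le T, \tag{1.1}
$$

where $x$ belongs to the space $D\equiv D([0,T],\mathbb R)$ of right-continuous functions with left limits and, for some $c>0$,

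$$
|h(w_1)-h(w_2)|\le c|w_1-w_2|,\qquad w_1,w_2\in\mathbb R. \tag{1.2}
$$

There is exactly one solution $y\equiv\psi(x)$ in $D$, because $z\mapsto\int_0^{\cdot}h(x(s)+z(s))\,ds$ is a contraction of $C[0,T]$ in the norm $\sup_t e^{-2ct}|z(t)|$. Pang, Talreja and Whitt [6] showed that $\psi$ is continuous in the uniform and $J_1$ topologies. Pang and Whitt [7] treated the $M_1$ topology [8], which allows the limit to have jumps that the converging functions lack. Our aim is a simple proof of their main result.

THEOREM 1.1 ($M_1$ continuity). *Under (1.2), if $x_n\to x$ in $(D,M_1)$, then $\psi(x_n)\to\psi(x)$ in $(D,M_1)$.*

We use the following definitions from [9]. Write $\|\cdot\|$ for the supremum norm and $\|\cdot\|_1$ for the $L_1$ norm, each over the domain of the function, and set $x(0-)\equiv x(0)$. The completed graph $\Gamma_x$ consists of the points $(w,t)$ with $0\le t\le T$ and $w$ on the segment from $x(t-)$ to $x(t)$. It is ordered first by $t$ and then by the position of $w$ along that segment. Let $\Pi(x)$ be the set of parametric representations of $x$, that is, of continuous nondecreasing maps $(u,r)$ from $[0,1]$ onto $\Gamma_x$. The $M_1$ metric is

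$$
d_{M_1}(x_1,x_2)\equiv\inf\{\|u_1-u_2\|\vee\|r_1-r_2\| : (u_i,r_i)\in\Pi(x_i),\ i=1,2\}. \tag{1.3}
$$

The proof in [7] rewrites (1.1) in the parameter of the graph and applies Gronwall's inequality there. It must then compare integrals against $dr_n$ and $dr$, and this calls for the special representations in Theorem 1.2 below. Their construction takes up most of that paper. Later work quotes or extends the result; see Becherer, Bilarev and Frentrup [2] and, for vector-valued functions and locally Lipschitz drifts, Arapostathis, Hmedi, Pang and Sandrić [1].

We instead apply Gronwall's inequality in the original time variable, to the continuous function $y-x$. This function is controlled uniformly by the $L_1$ norm of the input, which does not notice small displacements of the jumps. Adding it back to $x$ only translates the vertical segments of the graph, so any parametric representations will do.

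The ingredients are classical. Convergence at continuity points, continuity of integrals and continuity of addition in the absence of common jumps are in Sections 12.5, 11.5 and 12.7 of Whitt [9], and subtracting an additive input is a standard device for differential equations. We prove the few lines of this theory that we need. We know of no earlier proof of Theorem 1.1 that combines these ingredients so as to bypass Theorem 1.2.

Since Theorem 1.2 of [7] has independent interest, we give it a short proof as well. The derivative bounds obtained in [7] are $2T$ and $3T$; here any constant larger than $T$ is allowed.

THEOREM 1.2 (Lipschitz time components). *Let $x_n\to x$ in $(D,M_1)$ and let $K>T$. There are $(u,r)\in\Pi(x)$ and $(u_n,r_n)\in\Pi(x_n)$ such that $r$ and every $r_n$ are $K$-Lipschitz, hence absolutely continuous with derivatives bounded by $K$, and*

$$
\|u_n-u\|\vee\|r_n-r\|\to0\quad\text{and}\quad\|r_n'-r'\|_1\to0\qquad\text{as }n\to\infty. \tag{1.4}
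$$

Section 2 records the consequence for queues. Theorem 1.1 is proved in Section 3 and Theorem 1.2 in Section 4. The two proofs are independent.

**2. Many-server heavy-traffic limits.** In Section 2 of [7], the scaled number of customers in the $G/M/n+M$ queue is shown to solve (1.1) with $h(w)=-\mu(w\wedge0)-\theta(w\vee0)$, where $\mu$ and $\theta$ are the service and abandonment rates. The input converges in distribution in $(D,M_1)$, so the limit theorem there follows from Theorem 1.1 by continuous mapping. Our argument also covers rates that converge as $n\to\infty$, a situation treated in the $J_1$ topology by Jin, Pang, Pei and Xu [4].

COROLLARY 2.1 (Varying drift). *Let $h_n\to h$ pointwise, with all these functions satisfying (1.2) for the same $c$, and let $\psi_n$ be the solution map for $h_n$. If $X_n\Rightarrow X$ in $(D,M_1)$, then $\psi_n(X_n)\Rightarrow\psi(X)$ in $(D,M_1)$.*

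PROOF. The maps $\psi_n$ and $\psi$ are continuous, hence measurable. By the extended continuous mapping theorem (Section 3.4 of [9]), it suffices that $\psi_n(x_n)\to\psi(x)$ whenever $x_n\to x$. This is Remark 3.1 below. □

**3. Proof of Theorem 1.1.** Let $y\equiv\psi(x)$ and $y_n\equiv\psi(x_n)$. By (1.3), there are numbers $\varepsilon_n\to0$ and representations $(u_n,r_n)\in\Pi(x_n)$ and $(v_n,q_n)\in\Pi(x)$ with

$$
\|u_n-v_n\|\vee\|r_n-q_n\|<\varepsilon_n .
$$

*Step 1: The inputs converge in $L_1$.* Given $t$, pick $s$ with $(u_n(s),r_n(s))=(x_n(t),t)$. Then $x_n(t)$ is within $\varepsilon_n$ of $v_n(s)$, which lies between $x(\tau-)$ and $x(\tau)$ for $\tau=q_n(s)$. Since $|\tau-t|<\varepsilon_n$,

$$
|x_n(t)-x(t)|\le\varepsilon_n+\sup\{|x(t')-x(t)|:t'\in[0,T],\ |t'-t|<\varepsilon_n\}. \tag{3.1}
$$

The right side is at most $\varepsilon_n+2\|x\|$. It tends to $0$ at every continuity point of $x$, and so for all but countably many $t$. By bounded convergence, $\|x_n-x\|_1\to0$.

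*Step 2: The integral terms converge uniformly.* Put $z\equiv y-x$ and $z_n\equiv y_n-x_n$. By (1.1), these functions are continuous, and $z$ is Lipschitz with constant $\|h\circ y\|<\infty$. By (1.1) and (1.2),

$$
|z_n(t)-z(t)|\le c\int_0^t|y_n(s)-y(s)|\,ds\le c\|x_n-x\|_1+c\int_0^t|z_n(s)-z(s)|\,ds .
$$

Gronwall's inequality gives

$$
\|z_n-z\|\le ce^{cT}\|x_n-x\|_1. \tag{3.2}
$$

*Step 3: The outputs converge in $M_1$.* Since $z$ is continuous, the map $(w,t)\mapsto(w+z(t),t)$ is continuous and translates the segment from $x(t-)$ to $x(t)$ onto the segment from $y(t-)$ to $y(t)$. It therefore maps $\Gamma_x$ onto $\Gamma_y$ and preserves the order. Hence $(v_n+z\circ q_n,q_n)\in\Pi(y)$, and likewise $(u_n+z_n\circ r_n,r_n)\in\Pi(y_n)$. Using these two representations in (1.3), we get

$$
\begin{aligned}
d_{M_1}(y_n,y)&\le\varepsilon_n+\|z_n\circ r_n-z\circ r_n\|+\|z\circ r_n-z\circ q_n\|\\
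&\le\varepsilon_n+ce^{cT}\|x_n-x\|_1+\|h\circ y\|\,\varepsilon_n\to0. \qquad\square
\end{aligned}
\tag{3.3}
$$

REMARK 3.1 (Varying drift). Suppose that $y_n=\psi_n(x_n)$, with $h_n$ as in Corollary 2.1. The only change is that the right side of (3.2), and hence of (3.3), acquires the term $e^{cT}\|h_n\circ y-h\circ y\|_1$. This tends to $0$ by bounded convergence.

REMARK 3.2 (Other domains and ranges). On $[0,\infty)$, $M_1$ convergence means $M_1$ convergence on $[0,T]$ for each continuity point $T>0$ of the limit. As $x$ and $y$ have the same continuity points, Theorem 1.1 holds on $[0,\infty)$ too. For $\mathbb R^k$-valued functions, the proof applies as written to the strong $M_1$ topology. For the product $M_1$ topology, apply Steps 1 and 3 to each coordinate.

**4. Proof of Theorem 1.2.** If $(v,q)\in\Pi(x)$ and $\phi$ is an increasing homeomorphism of $[0,1]$, then $(v\circ\phi,q\circ\phi)\in\Pi(x)$. In Section 4.1 we give a formula for a suitable $\phi$. In Section 4.2 we recall why the representation of the limit can be held fixed, and in Section 4.3 we apply the formula twice. Let $e$ be the identity map on $[0,1]$.

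4.1. *An explicit time change.* Adding the identity to a monotone function and inverting is the familiar time-stretching device; see Kurtz [5] and Cohen [3]. We stretch two functions by the same small multiple of the identity and match the results.

LEMMA 4.1 (Matching two time components). *Let $p$ and $q$ be continuous nondecreasing maps of $[0,1]$ onto $[0,T]$, with $p$ being $L$-Lipschitz, and let $\delta>0$. Then*

$$
\phi\equiv(q+\delta e)^{-1}\circ(p+\delta e)
$$

*is an increasing homeomorphism of $[0,1]$, the function $q\circ\phi$ is $(L+\delta)$-Lipschitz, and*

$$
\|(q\circ\phi)'-p'\|_1\le2\delta,\qquad \|\phi-e\|\le\|q-p\|/\delta. \tag{4.1}
$$

PROOF. Both $q+\delta e$ and $p+\delta e$ are increasing homeomorphisms from $[0,1]$ onto $[0,T+\delta]$. Thus $\phi$ is an increasing homeomorphism of $[0,1]$, and

$$
q\circ\phi+\delta\phi=p+\delta e. \tag{4.2}
$$

The two terms on the left are nondecreasing and their sum is $(L+\delta)$-Lipschitz, so each is $(L+\delta)$-Lipschitz. Differentiating (4.2) gives $(q\circ\phi)'-p'=\delta(1-\phi')$ almost everywhere. The first bound in (4.1) follows, since $\phi'\ge0$ has integral $1$. Finally, (4.2) can be written as

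$$
[q(\phi(s))-q(s)]+\delta[\phi(s)-s]=p(s)-q(s).
$$

The two brackets cannot have opposite signs, which gives the second bound. □

4.2. *Fixing the representation of the limit.* The next fact is part of Theorem 12.5.1 of [9] and is also the starting point of the construction in [7]. We include a proof for completeness.

LEMMA 4.2 (A fixed representation). *If $x_n\to x$ in $(D,M_1)$ and $\gamma\in\Pi(x)$, then there are $\gamma_n\in\Pi(x_n)$ converging uniformly to $\gamma$.*

PROOF. Use the maximum norm on $\mathbb R^2$. By (1.3), it suffices to show that for any $\hat\gamma\in\Pi(x)$ and $\varepsilon>0$ there is an increasing homeomorphism $\lambda$ of $[0,1]$ with $\|\hat\gamma\circ\lambda-\gamma\|\le\varepsilon$. Indeed, $\lambda$ can then be applied also to the representation of $x_n$ paired with $\hat\gamma$.

Choose $0=s_0<\dots<s_m=1$ so that each arc $\gamma([s_{i-1},s_i])$ has diameter at most $\varepsilon$. After merging intervals on which $\gamma$ is constant with their neighbors, we may assume that the points $\gamma(s_i)$ are distinct. Choose $0=\hat s_0<\dots<\hat s_m=1$ with $\hat\gamma(\hat s_i)=\gamma(s_i)$, and let $\lambda$ be the piecewise linear map with $\lambda(s_i)=\hat s_i$. For $s\in[s_{i-1},s_i]$, the point $\hat\gamma(\lambda(s))$ lies between $\gamma(s_{i-1})$ and $\gamma(s_i)$ in the order of $\Gamma_x$. It is therefore on the arc $\gamma([s_{i-1},s_i])$, as is $\gamma(s)$. □

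4.3. *Constructing the representations.* Let $\delta\equiv(K-T)/2$. Take any $(v,q)\in\Pi(x)$ and apply Lemma 4.1 with $p=Te$. This yields $(u,r)\equiv(v\circ\phi,q\circ\phi)\in\Pi(x)$, with $r$ being $(T+\delta)$-Lipschitz.

By Lemma 4.2, choose $(v_n,q_n)\in\Pi(x_n)$ with $\eta_n\equiv\|v_n-u\|\vee\|q_n-r\|\to0$. Let

$$
\delta_n\equiv\delta\wedge(\sqrt{\eta_n}+1/n),\qquad \phi_n\equiv(q_n+\delta_ne)^{-1}\circ(r+\delta_ne),
$$

and set $(u_n,r_n)\equiv(v_n\circ\phi_n,q_n\circ\phi_n)\in\Pi(x_n)$. By Lemma 4.1, $r_n$ is Lipschitz with constant $T+\delta+\delta_n\le K$, and

$$
\|r_n-r\|\le\|r_n'-r'\|_1\le2\delta_n\to0,\qquad\|\phi_n-e\|\le\eta_n/\delta_n\to0,
$$

where the first inequality uses $r_n(0)=r(0)=0$. Since $u$ is uniformly continuous,

$$
\|u_n-u\|\le\eta_n+\|u\circ\phi_n-u\|\to0 .
$$

This proves (1.4). □
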